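\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}

\begin{document}

\title{Homogeneous solutions of stationary Navier-Stokes equations with two singularities on the unit sphere. Classification of axisymmetric solutions with swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $(-1)$-homogeneous axisymmetric solutions of the three dimensional stationary Navier-Stokes equations that are smooth on the unit sphere away from the two poles, with no restriction on the swirl. Li, Li and Yan parametrized the no-swirl solutions by a closed set $I\subset\R^4$ and constructed solutions with small swirl near a part of this set. We prove that the set of all solutions is homeomorphic to $I\times\R^2$. A solution with nonconstant circulation is determined by six explicit quantities, whose range we find exactly. We also settle the borderline case between the known existence and nonexistence results, and classify the solutions with one singularity.
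\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the stationary Navier-Stokes equations in three dimensions,
\begin{equation}\label{NS}
-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0 .
\end{equation}
A solution is called $(-1)$-homogeneous if $u$ and $p$ are homogeneous of degrees $-1$ and $-2$. It is then determined by the restriction of $u$ to $\Sph$. In spherical coordinates we write $u=u_re_r+u_\theta e_\theta+u_\phi e_\phi$. The solution is axisymmetric if the three components do not depend on $\phi$, and it has no swirl if $u_\phi=0$.

The nonzero $(-1)$-homogeneous solutions that are smooth on all of $\Sph$ are those found by Landau \cite{Landau}. This is due to Tian and Xin \cite{TianXin} in the axisymmetric case and to \v{S}ver\'ak \cite{Sverak} in general. Li, Li and Yan \cite{LLY1,LLY2,LLY3} began a systematic study of solutions with isolated singularities on $\Sph$. Let $N,S$ be the north and south poles, and let
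\[
\M:=\{\text{$(-1)$-homogeneous axisymmetric solutions of \eqref{NS} in }C^\infty(\Sph\setminus\{N,S\})\},
\]
with the topology of $C^\infty_{loc}(\Sph\setminus\{N,S\})$. We use their variables
\[
x=\cos\theta,\qquad U_\theta=u_\theta\sin\theta,\qquad U_\phi=u_\phi\sin\theta,
\]
write $'$ for $d/dx$, and set
\[
F:=(1-x^2)U_\theta'+2xU_\theta+\tfrac12U_\theta^2 .
\]
Let $J$ be the set of $c=(c_1,c_2,c_3)$ with $c_1,c_2\ge-1$ and
\[
c_3\ge-\tfrac12\big(\sqrt{1+c_1}+\sqrt{1+c_2}\big)\big(\sqrt{1+c_1}+\sqrt{1+c_2}+2\big).
\]

\begin{known}[\cite{LLY2}]\label{thmA}
There are continuous functions $\gamma^-\le\gamma^+$ on $J$ such that the no-swirl elements of $\M$ are exactly the solutions $u^{c,\gamma}$ determined by
\[
F=c_1(1-x)+c_2(1+x)+c_3(1-x^2),\qquad U_\theta(0)=\gamma,
\]
with $(c,\gamma)$ in $I:=\{(c,\gamma)\mid c\in J,\ \gamma^-(c)\le\gamma\le\gamma^+(c)\}$.
\end{known}

\begin{known}[{\cite[Theorems 1.3 and 1.4]{LLY1}}]\label{thmB}
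For $u\in\M$ the limits $U_\theta(\pm1)$ exist and are finite. If $U_\theta(-1)\ge3$ or $U_\theta(1)\le-3$, then $U_\phi$ is constant.
\end{known}

The work closest to ours is \cite{LLY3}. There the part of $I$ on which $U_\theta^{c,\gamma}(-1)<3$ and $U_\theta^{c,\gamma}(1)>-3$ is divided into strata. Over each compact subset of a stratum, the implicit function theorem gives solutions with swirl depending on a small parameter $\beta\in\R^2$, which are locally unique in weighted spaces. If $U_\theta^{c,\gamma}(-1)>3$ or $U_\theta^{c,\gamma}(1)<-3$, it is shown that no solution with nonconstant $U_\phi$ is uniformly close to $u^{c,\gamma}$. The case of equality is not treated, and neither is large swirl. The survey \cite{LiYan} describes the state of the classification problem.

Other results on swirling flows concern different problems. Serrin \cite{Serrin} constructed vortices in a half space. Pillow and Paull \cite{PP} described conical flows in terms of six kinds of singularities on the axis, and Stein \cite{Stein} proved uniqueness theorems for free vortices in a cone. Recently Yan \cite{Yan} classified the local solutions with at most logarithmic growth near a singular ray, and Wang, Xie and Zhang \cite{WXZ} obtained forced flows in a half space with arbitrarily large swirl forcing.

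Here we determine all of $\M$. For $u\in\M$ we call
\[
\beta=(\beta_1,\beta_2):=(U_\phi'(0),U_\phi(0))
\]
the \emph{swirl data} of $u$. The equation for the swirl gives
\begin{equation}\label{eq:g}
U_\phi=\beta_2+\beta_1g,\qquad g(x):=\int_0^x\exp\Big(-\int_0^y\frac{U_\theta(s)}{1-s^2}\,ds\Big)dy .
\end{equation}
The function $g$ is strictly increasing, and $g(\pm1)$ may be infinite. With $1/\infty=0$, define
\[
\lambda_1:=\frac{|2-U_\theta(-1)|}{2|g(-1)|},\qquad \lambda_2:=\frac{|2+U_\theta(1)|}{2g(1)},\qquad \kappa:=2+F(0)-\tfrac12F''(0).
\]
Given $\sigma\in\R$, let $\xi$ be the point of $[-1,1]$ at which $|\sigma+g|$ is smallest, and define
\[
\omega:=\frac1{g(\xi)}-\frac1\xi\quad\text{if }\sigma\ne0,\qquad \omega:=\tfrac12U_\theta(0)\quad\text{if }\sigma=0,\qquad \Phi_\sigma(u):=(\lambda_1,\lambda_2,\kappa,\omega).
\]
When $\beta_1\ne0$ we always take $\sigma=\beta_2/\beta_1$, so that $\xi$ is the minimum point of $|U_\phi|$.

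\begin{thm}\label{thm1}
There is a homeomorphism $(c,\gamma,\beta)\mapsto u(c,\gamma,\beta)$ of $I\times\R^2$ onto $\M$ such that $u(c,\gamma,\beta)$ has swirl data $\beta$ and the following hold.

{\rm(i)} If $\beta_1=0$, then $u(c,\gamma,\beta)=u^{c,\gamma}+\frac{\beta_2}{\sin\theta}e_\phi$.

{\rm(ii)} If $\beta_1\ne0$, then $u(c,\gamma,\beta)$ is the only $u\in\M$ with swirl data $\beta$ and $\Phi_\sigma(u)=\Phi_\sigma(u^{c,\gamma})$.

Moreover, for each $\beta$ with $\beta_1\ne0$, the map $\Phi_\sigma$ is a homeomorphism from the set of solutions with swirl data $\beta$ onto $[0,\infty)^2\times\R^2$.
\end{thm}

Thus solutions with swirl branch from every no-swirl solution, the branches continue to all $\beta\in\R^2$, and there are no other solutions. By \eqref{eq:g}, the swirl of $u(c,\gamma,\beta)$ agrees to first order in $\beta$ with that of the local families in \cite{LLY3}. Our normalization differs from theirs, and we assert only continuous dependence on the parameters, whereas the local families are smooth on each stratum.

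The convergence $u(c,\gamma,\beta)\to u^{c,\gamma}$ in Theorem \ref{thm1} takes place away from the poles. The next theorem says exactly when it holds up to the poles. It includes the borderline case.

\begin{thm}\label{thm2}
Let $(c,\gamma)\in I$. If $U_\theta^{c,\gamma}(-1)\le3$ and $U_\theta^{c,\gamma}(1)\ge-3$, then
\[
\|U_\theta(c,\gamma,\beta)-U_\theta^{c,\gamma}\|_{L^\infty(-1,1)}\to0\qquad\text{as }\beta\to0 .
\]
Otherwise $U_\theta^{c,\gamma}$ is not a uniform limit of the $U_\theta$-components of solutions with nonconstant $U_\phi$.
\end{thm}

One cannot include $U_\phi$ in this norm in general, because $g$ is unbounded when $U_\theta(-1)>2$. The second assertion of Theorem \ref{thm2} is the known consequence of Theorem \ref{thmB}.

The numbers $U_\theta(\pm1)$ measure the strength of the line sources on the two half axes. They can be prescribed in place of $\lambda_1,\lambda_2$ in an optimal range.

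\begin{thm}\label{thm3}
Let $\tau_1\le1$ and $\tau_2\ge-1$. For all $\kappa,\omega\in\R$ and all $\beta$ with $\beta_1\ne0$, exactly one $u\in\M$ has these values of $\kappa,\omega,\beta$ and satisfies $U_\theta(-1)=\tau_1$, $U_\theta(1)=\tau_2$. For every $\tau_1>1$, existence fails for some such choice of $\tau_2,\kappa,\omega,\beta$. The same is true for every $\tau_2<-1$, with the roles of the poles exchanged.
\end{thm}

We also obtain the global version of the results of \cite{LLY1} on one singularity.

\begin{cor}\label{cor1}
The map $u\mapsto(\lambda_1,\beta)$ is a homeomorphism from the set of $u\in\M$ that have nonzero swirl and are smooth on $\Sph\setminus\{S\}$ onto $[0,\infty)\times\{\beta\in\R^2\mid\beta_1\beta_2<0\}$.
\end{cor}

The main step is a global uniqueness theorem. The difference of two solutions satisfies a cyclic linear system of five equations, whose feedback changes sign only at the minimum point of $|U_\phi|$. We follow the signs of its components. The argument is an instance of the sign counting for cyclic feedback systems of Mallet-Paret and Smith \cite{MPS}, and we prove what we need directly. Existence then follows from an a priori estimate and invariance of domain. The linearization of the Riccati equation is classical in this subject (see \cite{Serrin,LiYan}), and the favorable sign of the swirl term in that equation is also used in \cite{WXZ}.

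Section \ref{sec2} reduces the equations. Uniqueness is proved in Section \ref{sec3} and existence in Section \ref{sec4}. Theorem \ref{thm1} is proved in Section \ref{sec5}, and the remaining results in Section \ref{sec6}.

\section{Preliminary}\label{sec2}

By \cite[Section 2]{LLY1}, $u\in\M$ if and only if $u_r=U_\theta'$ and, on $(-1,1)$,
\begin{equation}\label{eq:x}
F'''+\frac{2U_\phi U_\phi'}{1-x^2}=0,\qquad (1-x^2)U_\phi''+U_\theta U_\phi'=0 .
\end{equation}
Put $x=\tanh t$. From now on all functions are regarded as functions of $t$, and a dot denotes $d/dt$. Let
\[
V:=x+\tfrac12U_\theta,\qquad \Gamma:=U_\phi,\qquad q:=1+\tfrac12F,\qquad f:=4q\cosh^2t,\qquad k:=\kappa-\tfrac12\beta_2^2 .
\]
The first equation in \eqref{eq:x} says that the left side of
\begin{equation}\label{eq:first}
(1-x^2)F''+2xF'-2F+\Gamma^2=4-2k
\end{equation}
is constant, and the constant is found at $x=0$. Since $(1-x^2)F''+2xF'-2F=\frac12(\ddot f-4f)+4$, the system \eqref{eq:x} is equivalent to
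\begin{equation}\label{eq:t}
\dot V+V^2=q=\frac{f}{4\cosh^2t},\qquad \ddot f-4f=-4k-2\Gamma^2,\qquad \ddot\Gamma+2V\dot\Gamma=0 .
\end{equation}
By variation of constants, there are $A_1,A_2\in\R$ with
\begin{equation}\label{eq:voc}
f(t)=A_1e^{-2t}+A_2e^{2t}+k-\int_0^t\sinh(2t-2s)\,\Gamma^2(s)\,ds .
\end{equation}
In particular, for $t\ge0$,
\begin{equation}\label{eq:E}
\begin{gathered}
(1+e^{-2t})^2q(t)=A_2-E(t)+ke^{-2t}+A_1e^{-4t},\\
E(t):=\frac12\int_0^t\big(1-e^{-4(t-s)}\big)e^{-2s}\Gamma^2(s)\,ds,
\end{gathered}
\end{equation}
and $E$ is nondecreasing.

The numbers $(V(0),A_1,A_2,\kappa,\beta_1,\beta_2)$ are initial data for \eqref{eq:t}. We identify $\M$ with the set of data in $\R^6$ whose solution exists on all of $\R$. By continuous dependence, the two topologies on $\M$ agree. The data of $u^{c,\gamma}$ are
\[
(\gamma/2,\ 1+c_1,\ 1+c_2,\ 2+c_1+c_2+2c_3,\ 0,\ 0),
\]
so $(c,\gamma)\mapsto u^{c,\gamma}$ is a homeomorphism of $I$ onto the no-swirl solutions. We also use the set
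\[
\hM:=\{(u,\sigma)\in\M\times\R\mid \beta_2=\sigma\beta_1\},
\]
which we regard as a subset of $\R^6$ through the coordinates $(V(0),A_1,A_2,\kappa,\beta_1,\sigma)$. Its slice $\beta_1=0$ consists of the no-swirl solutions, paired with any $\sigma$.

The reflection $(V,\Gamma)(t)\mapsto(-V,\Gamma)(-t)$ preserves $\M$. It exchanges the two poles, keeps $\kappa$ and $\beta_2$, and changes the signs of $\beta_1,\sigma,\omega$. We often prove a statement at one pole only. Quantities belonging to solutions $\tilde u$ or $u_n$ carry a tilde or an index $n$.

\begin{lem}\label{lem:ric}
Let $\dot V+V^2=q$ on $[T,\infty)$.

{\rm(i)} If $q\le a^2$ with $a\ge0$, then $-a\le V\le\max\{a,V(T)\}$.

{\rm(ii)} If $q\to m\in[-\infty,\infty)$ as $t\to\infty$, then $m\ge0$ and $V$ tends to $\sqrt m$ or $-\sqrt m$.
\end{lem}

\begin{proof}
If $V<-a$ somewhere, then $\dot V\le a^2-V^2$ forces blow-up in finite time. Also $\dot V<0$ wherever $V>a$. This gives (i). If $m<0$, then eventually $\dot V\le-\epsilon-V^2$ for some $\epsilon>0$, which again forces blow-up. For large $t$, a level $\ell$ with $\ell^2\ne m$ can be crossed in one direction only. So the bounded function $V$ has a limit, and its square must be $m$.
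\end{proof}

\begin{lem}\label{lem:rep}
Let $u\in\M$ and $A:=A_1+A_2$. The limits $m_1:=q(-\infty)=V(-\infty)^2$ and $m_2:=q(\infty)=V(\infty)^2$ exist and are finite, and
\begin{gather}
A_1=m_1+\frac12\int_{-\infty}^0e^{2s}\Gamma^2ds,\qquad A_2=m_2+\frac12\int_0^\infty e^{-2s}\Gamma^2ds,\label{eq:A}\\
f(t)=m_1e^{-2t}+m_2e^{2t}+k+\frac12\int_{\R}e^{-2|t-s|}\Gamma^2(s)\,ds,\label{eq:rep}\\
k+Ae^{-2|t|}\le f(t)\le k+Ae^{2|t|},\qquad V^2\le A+|k| .\label{eq:bounds}
\end{gather}
The set $\M$ is closed in $\R^6$.
\end{lem}

\begin{proof}
By \eqref{eq:E} and monotone convergence, $q(t)\to A_2-\frac12\int_0^\infty e^{-2s}\Gamma^2ds$ as $t\to\infty$. Lemma \ref{lem:ric}(ii) and reflection give the first assertions and \eqref{eq:A}. Inserting \eqref{eq:A} in \eqref{eq:voc} gives \eqref{eq:rep}. The bounds on $f$ follow from $e^{-2|t|}e^{-2|s|}\le e^{-2|t-s|}\le e^{2|t|}e^{-2|s|}$. They imply $q\le A+|k|$, so Lemma \ref{lem:ric}(i) and its reflection bound $V$. This bound passes to the solution with limiting data. That solution is then global, because the last two equations of \eqref{eq:t} are linear in $f$ and in $\Gamma$ respectively.
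\end{proof}

For $u\in\M$ define
\[
W:=\exp\int_0^tV,\qquad Z:=Wg,\qquad H:=\frac1g,\qquad h:=H-\coth t .
\]
Then $\dot g=W^{-2}$. Both $W$ and $Z$ solve $\ddot y=qy$, and $Z(0)=0$, $\dot Z(0)=1$. The functions $Z$ and $H$ have the sign of $t$, and for $t\ne0$
\begin{equation}\label{eq:H}
\dot H=-Z^{-2},\qquad \dot h=\sinh^{-2}t-Z^{-2}.
\end{equation}
The function $h$ is smooth on $\R$ and continuous on $[-\infty,\infty]$, with $h(0)=V(0)$. Define $t_*\in[-\infty,\infty]$ by $\tanh t_*=\xi$. Then
\begin{equation}\label{eq:lambda}
\lambda_1=\sqrt{m_1}\,|H(-\infty)|,\qquad \lambda_2=\sqrt{m_2}\,H(\infty),\qquad \omega=h(t_*).
\end{equation}
Since $g(\infty)$ is finite if $V(\infty)>0$ and infinite if $V(\infty)<0$, we have
\begin{equation}\label{eq:pos}
\lambda_1>0\iff V(-\infty)<0,\qquad \lambda_2>0\iff V(\infty)>0 .
\end{equation}

If $\sigma=0$, then $t_*=0$. If $\sigma>0$, then either $-1<\xi<0$ and $g(t_*)=-\sigma$, or $\xi=-1$ and $g(t_*)\ge-\sigma$. In the first case $1+\sigma\omega=-\sigma/\xi>\sigma$, and in the second $1+\sigma\omega\le\sigma$. Hence, for $\sigma>0$,
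\begin{equation}\label{eq:xi}
\xi=-\frac{\sigma}{\max\{\sigma,1+\sigma\omega\}},\qquad H(t_*)=\omega+\frac1\xi\le-\frac1\sigma,
\end{equation}
with equality in the last inequality if $t_*$ is finite. In particular $\sigma$ and $\omega$ determine $t_*$ and $g(t_*)$.

\begin{lem}\label{lem:tail}
Let $u\in\M$, $L\ge\max\{1,|k|\}$ and $T_L:=1+\ln L$. Put $\psi:=1-Le^{-2t}$ and $R:=\dot Z\psi-Z\dot\psi$. Then $R(T)>0$ for some $T\ge T_L$. For every such $T$,
\[
Z(t)\ge\tfrac34\big(Z(T)+R(T)(t-T)\big)\quad\text{for }t\ge T,\qquad \int_T^\infty Z^{-2}\le\frac{2}{Z(T)R(T)} .
\]
\end{lem}

\begin{proof}
On $[T_L,\infty)$ we have $\frac34\le\psi\le1$, and $q\ge-Le^{-2t}$ by \eqref{eq:bounds}. So $\dot R=Z(q\psi-\ddot\psi)\ge0$. The inequalities now follow from $\frac{d}{dt}(Z/\psi)=R/\psi^2$. If $R\le0$ on $[T_L,\infty)$, then $Z$ is bounded there. This contradicts $\int_1^\infty Z^{-2}\le H(1)$.
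\end{proof}

\begin{lem}\label{lem:const}
Let $u,\tilde u\in\M$ have constant $\Gamma,\tilde\Gamma$, and let $\kappa=\tilde\kappa$, $m_1=\tilde m_1$. Suppose that $h(t_1)=\tilde h(t_1)$ for some $t_1\in[-\infty,\infty]$, and that $H(\infty)>0$ in case $t_1=\infty$. If $(m_2-\tilde m_2)(\lambda_2-\tilde\lambda_2)\le0$, then $V\equiv\tilde V$.
\end{lem}

\begin{proof}
By \eqref{eq:rep}, $f-\tilde f=(m_2-\tilde m_2)e^{2t}$. Suppose $m_2>\tilde m_2$. Then $q>\tilde q$, and Sturm comparison gives $Z^2>\tilde Z^2$ for $t\ne0$. So $h-\tilde h$ is strictly increasing. It follows that $H(\infty)\ge\tilde H(\infty)$ and $H(\infty)>0$. Thus $\lambda_2>\tilde\lambda_2$, a contradiction. The case $m_2<\tilde m_2$ is symmetric. Hence $q=\tilde q$ and $Z=\tilde Z$, so $h=\tilde h$ and $V=\tilde V$.
\end{proof}

\section{Uniqueness of axisymmetric solutions with swirl}\label{sec3}

\begin{thm}\label{thm:uniq}
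Let $(u,\sigma),(\tilde u,\sigma)\in\hM$ have the same values of $\kappa$, $\omega$ and $\beta_1$. If
\begin{equation}\label{eq:hyp}
(m_i-\tilde m_i)(\lambda_i-\tilde\lambda_i)\le0,\qquad i=1,2,
\end{equation}
then $u=\tilde u$.
\end{thm}

Throughout this section we assume the hypotheses and suppose that $u\ne\tilde u$. By reflection we may take $\sigma\ge0$. By \eqref{eq:xi}, the two solutions have the same $t_*\in[-\infty,0]$, and $g(t_*)=\tilde g(t_*)$ is finite. Let $D:=f-\tilde f$, so that
\begin{equation}\label{eq:D}
\ddot D-4D=-2(\Gamma^2-\tilde\Gamma^2)=-2\beta_1^2(2\sigma+g+\tilde g)(g-\tilde g).
\end{equation}
Define
\[
y_0=g-\tilde g,\quad y_1=\frac{\tilde W}{W}-1,\quad y_2=W\tilde W(\tilde V-V),\quad y_3=-e^{2t}D,\quad y_4=-e^{-2t}(\dot D+2D).
\]
Differentiation gives the cyclic system
\begin{equation}\label{eq:cyc}
\dot y_i=p_iy_{i+1}\quad(0\le i\le3),\qquad \dot y_4=p_4y_0,
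\end{equation}
where
\[
p_0=\frac{W+\tilde W}{W\tilde W^2},\quad p_1=\frac1{W^2},\quad p_2=\frac{W\tilde We^{-2t}}{4\cosh^2t},\quad p_3=e^{4t},\quad p_4=2\beta_1^2e^{-2t}(2\sigma+g+\tilde g).
\]
The vector $y=(y_0,\dots,y_4)$ never vanishes, since the system is linear and $u\ne\tilde u$. Also
\[
y_0(0)=y_1(0)=0,\qquad y_0(t_*)=0,\qquad\text{and}\qquad y_2(0)=0\ \text{ if }\sigma=0 .
\]
The coefficients $p_0,\dots,p_3$ are positive. If $\beta_1=0$, then \eqref{eq:rep} gives $y_4\equiv-4(m_2-\tilde m_2)$. This constant is nonzero, for otherwise the reflected Lemma \ref{lem:const}, with $t_1=t_*$, would give $u=\tilde u$. Therefore
\begin{equation}\label{eq:alt}
\text{either $p_4$ has the sign of $t-t_*$,\quad or $p_4\equiv0$ and $y_4$ is a nonzero constant.}
\end{equation}

To follow the solution to the left, put $z_i(s):=(-1)^iy_i(-s)$ for $0\le i\le4$. Extend the definitions to all $i\in\mathbb Z$ by $z_{i+5}=-z_i$ and $p_{i+5}=p_i$. Then
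\begin{equation}\label{eq:z}
\frac{dz_i}{ds}=p_i(-s)\,z_{i+1},\qquad i\in\mathbb Z .
\end{equation}

\begin{lem}\label{lem:sign}
{\rm(i)} Two of the numbers $y_0(0),\dots,y_4(0)$ have strictly opposite signs.

{\rm(ii)} If $t_*$ is finite, then two of the numbers $z_0(-t_*),\dots,z_4(-t_*)$ have strictly opposite signs.
\end{lem}

\begin{proof}
Exchanging $u$ and $\tilde u$ reverses the sign of every $y_i$. So it suffices to exclude the case that all five numbers are nonnegative.

(i) The coefficients of \eqref{eq:cyc} are nonnegative for $t\ge0$, so all $y_i$ are nonnegative and nondecreasing there. By \eqref{eq:alt}, they are all positive for $t>0$. From $\dot y_3=e^{4t}y_4$ we get
\[
\tilde m_2-m_2=\lim_{t\to\infty}e^{-4t}y_3>0 .
\]
From $y_2>0$ we get $\tilde V(\infty)\ge V(\infty)\ge-\sqrt{m_2}>-\sqrt{\tilde m_2}$. Thus $\tilde V(\infty)>0$, and so $\tilde H(\infty)>0$. From $y_0>0$ we get $\tilde H(\infty)\ge H(\infty)$. Hence $\tilde\lambda_2>\lambda_2$, contrary to \eqref{eq:hyp}.

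(ii) For $s>-t_*$ we have $dz_4/ds=|p_4|z_0$. As in (i), $z_0,\dots,z_4$ are positive and nondecreasing for $s>-t_*$. Since $z_3=e^{2t}D$ at $t=-s$, we get $m_1>\tilde m_1$. From $z_2>0$ we get $V(-\infty)\le\tilde V(-\infty)\le\sqrt{\tilde m_1}<\sqrt{m_1}$. Thus $V(-\infty)<0$ and $|H(-\infty)|>0$. From $z_0>0$ we get $|H(-\infty)|\ge|\tilde H(-\infty)|$. Hence $\lambda_1>\tilde\lambda_1$, contrary to \eqref{eq:hyp}.
\end{proof}

Call a nondegenerate interval in $\{0\le s\le-t_*\}$ a \emph{phase of index $j$} if $z_{j-4},\dots,z_j$ are positive in its interior. By \eqref{eq:z}, the four functions $z_{j-4},\dots,z_{j-1}$ are nondecreasing on such an interval.

\begin{lem}\label{lem:phase}
Let $\sigma>0$. Then $[0,-t_*)$ is covered by consecutive phases with indices $j_0,j_0-1,j_0-2,\dots$, and only finitely many of them meet any bounded interval. At the point where the phase of index $j$ meets the next one, $z_j=0$.
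\end{lem}

\begin{proof}
At $s=0$ we have $z_0=z_1=z_5=z_6=0$. The vector $(y_2,y_3,y_4)(0)$ lies in a closed octant, which by Lemma \ref{lem:sign}(i) is neither the positive nor the negative one. So one of the triples
\[
(z_2,z_3,z_4)=(y_2,-y_3,y_4),\quad (z_3,z_4,z_7)=(-y_3,y_4,-y_2),\quad (z_4,z_7,z_8)=(y_4,-y_2,y_3)
\]
has no two entries of strictly opposite signs. Since $z_{i+5}=-z_i$, there is $j$ with $z_{j-4},\dots,z_j\ge0$ at $s=0$. If $z_j(0)=0$, then $z_{j-5}(0)=0$ and we may lower $j$ by one. As $y(0)\ne0$, we can arrange $z_j(0)>0$.

Now suppose that $z_{j-4},\dots,z_{j-1}\ge0$ and $z_j>0$ at some $s'\in[0,-t_*)$. As long as $z_j>0$ and $s<-t_*$, equations \eqref{eq:z} show successively that $z_{j-1},\dots,z_{j-4}$ are nondecreasing, and positive for $s>s'$. Here we use \eqref{eq:alt}: a function $z_i$ with $p_i\equiv0$ is a nonzero constant. If $z_j$ first vanishes at $s''<-t_*$, then $z_{j-5}(s'')=0$, and at $s''$ we are in the same situation with $j-1$ in place of $j$. At a finite accumulation point of these transitions every $z_i$ would vanish, which is impossible.
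\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
\emph{Case 1: $t_*=0$.} Then $y_0=y_1=y_2=0$ at $t=0$. By Lemma \ref{lem:sign}(i), $y_3(0)y_4(0)<0$. So $z_3(0)z_4(0)>0$, contrary to Lemma \ref{lem:sign}(ii).

\emph{Case 2: $-\infty<t_*<0$.} Let $j$ be the index of the last phase. Then $z_{j-4},\dots,z_{j-1}$ are positive at $s=-t_*$. Since $z_0(-t_*)=0$, the index $j$ is a multiple of $5$. So $z_1,\dots,z_4$ have a common sign at $-t_*$, contrary to Lemma \ref{lem:sign}(ii).

\emph{Case 3: $t_*=-\infty$.} Here $H(-\infty)=\tilde H(-\infty)<0$, so \eqref{eq:lambda} and \eqref{eq:hyp} give $m_1=\tilde m_1$. The functions $\Gamma,\tilde\Gamma$ are bounded on $(-\infty,0]$ and have the same limit at $-\infty$. By \eqref{eq:rep},
\[
y_0\to0,\qquad D\to0,\qquad q-m_1=O(e^{2t}),\qquad \tilde q-m_1=O(e^{2t})\qquad\text{as }t\to-\infty .
\]
In particular $z_0$ and $z_3$ both tend to $0$ as $s\to\infty$. In an unbounded phase at most one of $|z_0|,\dots,|z_4|$ can tend to $0$. So there are infinitely many phases.

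Let $\rho(t):=e^{\sqrt{m_1}|t|}$ if $m_1>0$, and $\rho(t):=1+|t|$ if $m_1=0$. Near $-\infty$, the equation $\ddot y=qy$ has a fundamental system asymptotic to $e^{\pm\sqrt{m_1}t}$ if $m_1>0$, and to $1,t$ if $m_1=0$; see \cite[Chapter XI, \S9]{Hartman}. Since $\int_{-\infty}^0W^{-2}<\infty$, the function $W$ is comparable to $\rho$ on $(-\infty,0]$. The same holds for $\tilde W$. Hence, for $t\le0$,
\begin{equation}\label{eq:rho}
p_0+p_1\le C\rho^{-2},\qquad p_2|y_3|\le C\rho^2e^{2t}|D|,\qquad \rho(t)\int_{-\infty}^t\rho^{-2}\le C .
\end{equation}

Choose a phase of index $j\equiv3\pmod5$, and let it end at $t=T$. We may take $T$ as negative as we like. Then $D(T)=0$. The next two phases end at points $T_2$ and $T_1$, with $T_1<T_2<T$ and $y_2(T_2)=y_1(T_1)=0$. During these two phases $|z_0|$ is nondecreasing, so $|y_0|\le|y_0(T_1)|$ on $[T_1,T]$.

Let $\|\cdot\|$ be the supremum norm on $(-\infty,T]$. The maximum principle for \eqref{eq:D} gives $\|D\|\le C\|y_0\|$. We integrate the equation for $y_0$ from $-\infty$, that for $y_1$ from $T_1$, and that for $y_2$ from $T_2$. With \eqref{eq:rho} this gives
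\begin{align*}
\|y_0\|&\le\iiint_{t_1<t_2<t_3<T}p_0(t_1)\,p_1(t_2)\,p_2(t_3)|y_3(t_3)|\,dt_1dt_2dt_3\\
&\le C\|D\|\int_{-\infty}^T\Big(\rho(t)\int_{-\infty}^t\rho^{-2}\Big)^2e^{2t}\,dt\le Ce^{2T}\|y_0\|,
\end{align*}
where $C$ is independent of $T$. For sufficiently negative $T$ it follows that $y_0\equiv0$ on $(-\infty,T]$. This is impossible, since $y_0\ne0$ inside every phase.
\end{proof}

\section{Existence of axisymmetric solutions with swirl}\label{sec4}

\begin{thm}\label{thm:exist}
The map $\widehat\Phi(u,\sigma):=(\lambda_1,\lambda_2,\kappa,\omega,\beta_1,\sigma)$ is a homeomorphism of $\hM$ onto $[0,\infty)^2\times\R^4$.
\end{thm}

We first prove three lemmas.

\begin{lem}\label{lem:cont}
Let $u_n\to u$ in $\M$. Then $h_n\to h$ uniformly on $[-\infty,\infty]$. For $i=1,2$ we have $\lambda_{i,n}\to\lambda_i$ and $\limsup m_{i,n}\le m_i$. If $\lambda_i>0$, then $m_{i,n}\to m_i$. The map $\widehat\Phi$ is continuous.
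\end{lem}

\begin{proof}
Clearly $h_n\to h$ locally uniformly on $\R$. Apply Lemma \ref{lem:tail} to $u$ with $L>1+|k|$, and choose $T\ge T_L$ with $R(T)>0$. For large $n$, the numbers $R_n(T)$ and $Z_n(T)$ are bounded below by a positive constant. So $|\dot h_n|\le C(1+t-T)^{-2}$ for $t\ge T$. With the reflected bound, this proves uniform convergence.

By \eqref{eq:A} and Fatou's lemma, $\limsup m_{2,n}\le m_2$. If $H(\infty)=0$, then $\lambda_{2,n}\to0=\lambda_2$. If $H(\infty)>0$, then $\Gamma_n$ is uniformly bounded on $[0,\infty)$. In this case $m_{2,n}\to m_2$ by \eqref{eq:A} and dominated convergence, and again $\lambda_{2,n}\to\lambda_2$. Finally, if $\sigma_n\to\sigma$, then $\xi_n\to\xi$, because $g_n\to g$ pointwise on $\R$ and $g$ is strictly increasing. So $\omega_n\to\omega$.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $(u_n,\sigma_n)\in\hM$ with $\sigma_n\ge0$. Suppose that $\kappa_n,\omega_n,\beta_{1,n},\beta_{2,n}$ are bounded, and that one of the sequences $\lambda_{2,n}$, $m_{2,n}$ is bounded.

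{\rm(i)} Then $A_{2,n}$ is bounded.

{\rm(ii)} If also $\sigma_n$ and one of the sequences $\lambda_{1,n}$, $m_{1,n}$ are bounded, then a subsequence of $(u_n,\sigma_n)$ converges in $\hM$.
\end{lem}

\begin{proof}
Consider any subsequence along which $A_n=A_{1,n}+A_{2,n}\to\infty$. Fix $L\ge1+\sup|k_n|$, and fix $\delta\in(0,1)$ with $\coth\delta\ge2+\sup|\omega_n|$. By \eqref{eq:bounds}, $q_n\ge Q_n^2$ on $[-T_L,T_L]$, where $Q_n\to\infty$. So on $(0,T_L]$ we have $Z_n\ge Q_n^{-1}\sinh Q_nt$ and $\dot Z_n\ge Q_nZ_n$. In particular $Z_n(T_L)$ and $R_n(T_L)$ tend to infinity. Lemma \ref{lem:tail} and reflection give
\[
\epsilon_n:=\int_{|t|\ge\delta}Z_n^{-2}\to0 .
\]
For large $n$ we also have $Z_n^2\ge\sinh^2t$ on $[-\delta,\delta]$, so $h_n$ is nondecreasing there. Since $t_{*,n}\le0$, \eqref{eq:H} yields
\[
H_n(\infty)=\coth\delta+h_n(\delta)-\int_\delta^\infty Z_n^{-2}\ge\coth\delta+\omega_n-\epsilon_n\ge1
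\]
for large $n$. Thus $\Gamma_n$ is uniformly bounded on $[0,\infty)$, and $m_{2,n}$ is bounded by \eqref{eq:lambda} or by hypothesis. By \eqref{eq:A}, $A_{2,n}$ is bounded along our subsequence. This proves (i).

At the other pole there are two cases. If $t_{*,n}\ge-\delta$, then $h_n(-\delta)\le\omega_n$, and so
\[
H_n(-\infty)\le-\coth\delta+\omega_n+\epsilon_n\le-2+\epsilon_n .
\]
If $t_{*,n}<-\delta$, then \eqref{eq:xi} gives
\[
H_n(-\infty)\le H_n(t_{*,n})+\epsilon_n\le-1/\sigma_n+\epsilon_n .
\]
Under the hypotheses of (ii), $|H_n(-\infty)|$ is therefore bounded away from zero. As before, $A_{1,n}$ is bounded, which contradicts $A_n\to\infty$. Hence $A_n$ is bounded along the whole sequence. By Lemma \ref{lem:rep}, the initial data are bounded and $\hM$ is closed. This proves (ii).
\end{proof}

\begin{lem}\label{lem:open}
The set $\hM^\circ:=\{(u,\sigma)\in\hM\mid\lambda_1,\lambda_2>0\}$ is open in $\R^6$ and contains $(0,0)$.
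\end{lem}

\begin{proof}
For $u=0$ we have $V=\tanh t$, so the last assertion follows from \eqref{eq:pos}. Let $u\in\M$ have $\alpha:=V(\infty)>0$. Then $\dot\Gamma\to0$ at $+\infty$, and $B:=1+\sup_{t\ge0}|\Gamma|$ is finite. Choose $T>0$ so that
\[
V(T)>\frac\alpha2,\qquad q>\frac{\alpha^2}2\ \text{ on }[T,\infty),\qquad B^2e^{-2T}<\alpha^2,\qquad |\dot\Gamma(T)|<\frac\alpha2 .
\]
A solution $\tilde u$ of \eqref{eq:t} with nearby data exists on $[0,T]$ and is close to $u$ there. As long as it exists and $|\tilde\Gamma|\le B$, formula \eqref{eq:E} gives, for $t\ge T$,
\[
|\tilde q-q|\le o(1)+\tfrac14B^2e^{-2T}<\tfrac14\alpha^2 .
\]
Here $o(1)$ tends to zero with the distance between the data. So $\tilde q>\alpha^2/4$, and $\tilde V$ is bounded and stays above $\alpha/2$. Consequently
\[
|\tilde\Gamma(t)|\le|\tilde\Gamma(T)|+\alpha^{-1}|\dot{\tilde\Gamma}(T)|<B .
\]
By continuation, $\tilde u$ exists for all $t\ge0$ and $\tilde V(\infty)>0$. Reflection and \eqref{eq:pos} complete the proof.
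\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
The map $\widehat\Phi$ is injective by Theorem \ref{thm:uniq} and continuous by Lemma \ref{lem:cont}. By Lemma \ref{lem:apriori}(ii) and reflection it is proper, and hence closed. By Lemma \ref{lem:open} and invariance of domain, $\widehat\Phi(\hM^\circ)$ is a nonempty open subset of $(0,\infty)^2\times\R^4$. It is also relatively closed, being the intersection of this set with $\widehat\Phi(\hM)$. So it is all of $(0,\infty)^2\times\R^4$. Since $\widehat\Phi(\hM)$ is closed, $\widehat\Phi$ is onto $[0,\infty)^2\times\R^4$. A closed continuous bijection is a homeomorphism.
\end{proof}

\section{Classification of axisymmetric solutions}\label{sec5}

Theorem \ref{thm:exist} describes the solutions with $\beta_1\ne0$. To join them to those with $\beta_1=0$, we must study the limit $|\sigma|\to\infty$.

\begin{lem}\label{lem:limit}
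Let $(u_n,\sigma_n),(\tilde u_n,\sigma_n)\in\hM$ satisfy $\Phi_{\sigma_n}(u_n)=\Phi_{\sigma_n}(\tilde u_n)$. Suppose that $|\sigma_n|\to\infty$, that $\beta_{2,n}$ is bounded, and that $\tilde u_n\to\tilde u$ in $\M$. Then $V_n\to\tilde V$ in $C^\infty_{loc}(\R)$.
\end{lem}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. By reflection we may assume $\sigma_n\to+\infty$. Note that $\beta_{1,n}$ and $\tilde\beta_{1,n}$ tend to $0$. Let $t_n$ be the common value of $t_*$ for $u_n$ and $\tilde u_n$. Since $\tilde g_n\to\tilde g$ on $\R$, we have $t_n\to-\infty$. By Lemma \ref{lem:cont}, $\omega_n\to\tilde h(-\infty)$ and $\lambda_{2,n}\to\tilde\lambda_2$. So $A_{2,n}$ is bounded by Lemma \ref{lem:apriori}(i). In view of Lemma \ref{lem:rep}, we may assume that either $A_{1,n}\to\infty$ or $u_n$ converges in $\M$.

Define
\[
\mu_n:=m_{1,n}+\frac12\int_{-\infty}^{t_n}e^{2s}\Gamma_n^2\,ds,
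\]
and define $\tilde\mu_n$ likewise. The sequence $\tilde\mu_n\le\tilde A_{1,n}$ is bounded. On $[t_n,0]$ we have $|\Gamma_n|\le|\beta_{2,n}|$. Hence $A_{1,n}\le\mu_n+C$, and \eqref{eq:rep} gives
\begin{equation}\label{eq:mu}
q_n\le\mu_n+Ce^{2t}\ \text{ for }t\le0,\qquad q_n\ge\frac{\mu_n}{(1+e^{2t})^2}-Ce^{2t}\ \text{ for }t_n\le t\le0 .
\end{equation}
The same inequalities hold for $\tilde q_n$ and $\tilde\mu_n$.

\medskip
\noindent\textbf{Claim.} $\limsup(\mu_n-\tilde\mu_n)\le0$.

\medskip
\noindent\emph{Proof of the Claim.} Otherwise, along a subsequence, $\tilde\mu_n\le b^2$ and $\mu_n\ge a^2$ for some $0<b<a$. If $t_n=-\infty$, then $H_n(-\infty)=\tilde H_n(-\infty)\ne0$, and $\lambda_{1,n}=\tilde\lambda_{1,n}$ gives $\mu_n=\tilde\mu_n$. So $t_n$ is finite. Put $K_n:=\int_{-\infty}^{t_n}Z_n^{-2}$ and $\tilde K_n:=\int_{-\infty}^{t_n}\tilde Z_n^{-2}$. By \eqref{eq:H} and \eqref{eq:xi},
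\begin{equation}\label{eq:K}
|H_n(-\infty)|=\sigma_n^{-1}-K_n,\qquad |\tilde H_n(-\infty)|=\sigma_n^{-1}-\tilde K_n\ge0 .
\end{equation}
Fix $b<b'<a'<a$. By \eqref{eq:mu} there is $T_0>0$ such that, for large $n$, $\tilde q_n\le b'^2$ on $(-\infty,-T_0]$ and $q_n\ge a'^2$ on $[t_n,-T_0]$. The first inequality gives $|\tilde Z_n|\le Ce^{b'|t|}$ for $t\le-T_0$. Thus $\tilde K_n\ge C^{-1}e^{-2b'|t_n|}$.

Next, there is $T\ge T_0$ such that, for large $n$, $|Z_n(-T)|\ge C^{-1}$ and $\frac{d}{dt}|Z_n|(-T)\le0$. If $A_{1,n}\to\infty$, this holds with $T=T_0$, because $q_n\ge0$ on $[-T_0,0]$. If $u_n$ converges, it holds because the limit of $|Z_n|$ is unbounded near $-\infty$, by Lemma \ref{lem:tail}. Comparison with $\ddot y=a'^2y$ on $[t_n,-T]$ now gives
\[
|Z_n(t_n)|\ge C^{-1}\cosh\big(a'(|t_n|-T)\big),\qquad -\frac{\dot Z_n}{Z_n}(t_n)\ge a'\tanh\big(a'(|t_n|-T)\big).
\]
By the reflected Lemma \ref{lem:tail}, applied at $t_n$, we get $K_n\le Ce^{-2a'|t_n|}$. Therefore $K_n=o(\tilde K_n)$, and \eqref{eq:K} shows that $\sigma_n|H_n(-\infty)|\to1$.

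It follows that $|\Gamma_n|\le C|\beta_{1,n}|\sigma_n\le C$ on $(-\infty,0]$, so $\mu_n-m_{1,n}\to0$. It also follows that
\[
(1-o(1))\sqrt{m_{1,n}}=\sigma_n\lambda_{1,n}=\sigma_n\tilde\lambda_{1,n}\le\sqrt{\tilde m_{1,n}}\le b .
\]
These two facts contradict $\mu_n\ge a^2$. The Claim is proved.

\medskip
By the Claim $A_{1,n}$ is bounded, so $u_n$ converges to some $u\in\M$. The Claim then applies with the two sequences exchanged, and $\mu_n-\tilde\mu_n\to0$. By \eqref{eq:A} and dominated convergence,
\[
\mu_n=A_{1,n}-\frac12\int_{t_n}^0e^{2s}\Gamma_n^2\,ds\to m_1,
\]
and likewise $\tilde\mu_n\to\tilde m_1$. So $m_1=\tilde m_1$. By Lemma \ref{lem:cont} we also have $\kappa=\tilde\kappa$, $\lambda_2=\tilde\lambda_2$ and $h(-\infty)=\lim\omega_n=\tilde h(-\infty)$. Both $\Gamma$ and $\tilde\Gamma$ are constant, so Lemma \ref{lem:const} gives $V=\tilde V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
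The last assertion is contained in Theorem \ref{thm:exist}. By the case $\beta_1=0$ of that theorem and Theorem \ref{thmA}, for each $\sigma$ the map $(c,\gamma)\mapsto\Phi_\sigma(u^{c,\gamma})$ is a bijection of $I$ onto $[0,\infty)^2\times\R^2$. So (ii) defines a bijection of $I\times\{\beta_1\ne0\}$ onto the solutions with $\beta_1\ne0$. If $\beta_1=0$, then $U_\phi$ is constant and drops out of \eqref{eq:x}. So (i) defines a bijection onto the remaining solutions.

The swirl data are continuous on $\M$. It therefore remains to prove the following. If $\beta_n\to\beta$, then $(c_n,\gamma_n)\to(c,\gamma)$ if and only if $u_n:=u(c_n,\gamma_n,\beta_n)\to u(c,\gamma,\beta)$. By passing to subsequences, we need only consider three cases.

If $\beta_{1,n}=0$ for all $n$, the statement is clear from (i). In the other two cases $\beta_{1,n}\ne0$, and we put $\sigma_n=\beta_{2,n}/\beta_{1,n}$. If $\sigma_n\to\sigma\in\R$, then $\beta_2=\sigma\beta_1$. By Theorem \ref{thm:exist}, each of the two convergences is then equivalent to
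\[
\Phi_{\sigma_n}(u_n)=\Phi_{\sigma_n}(u^{c_n,\gamma_n})\to\Phi_\sigma(u^{c,\gamma}).
\]
If $|\sigma_n|\to\infty$, then $\beta_1=0$. We apply Lemma \ref{lem:limit} to the sequences $u_n$ and $u^{c_n,\gamma_n}$, once in each order, and use \eqref{eq:g} for the swirl component.
\end{proof}

\section{Behavior of the solutions at the poles}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}]
The second assertion follows from Theorem \ref{thmB}. For the first, let $\beta_n\to0$ and $u_n=u(c,\gamma,\beta_n)$. We may assume $\beta_{1,n}\ne0$. Let $V$ belong to $u^{c,\gamma}$, and put $\ell:=V(\infty)\ge-\frac12$. By reflection it suffices to show that $V_n\to V$ uniformly on $[0,\infty)$. By Theorem \ref{thm1} the convergence is locally uniform, and $A_{2,n}\to\ell^2$. By \eqref{eq:E}, uniformly in $n$,
\begin{equation}\label{eq:qn}
q_n(t)=A_{2,n}-E_n(t)+O(e^{-2t}),\qquad t\ge0 .
\end{equation}

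\emph{Step 1: $E_n(\infty)=A_{2,n}-m_{2,n}\to0$.} If $\ell>0$, this follows from Lemma \ref{lem:cont}. Let $-\frac12\le\ell\le0$, and put
\[
r_n:=e^{-t}|\dot\Gamma_n|,\qquad w_n:=e^{-t}|\Gamma_n| .
\]
Then $\dot r_n=-(1+2V_n)r_n$. Since $V_n$ is uniformly bounded, $|\dot\Gamma_n(t)|\le C|\Gamma_n(t+1)-\Gamma_n(t)|$. So \eqref{eq:A} gives $\int_0^\infty r_n^2\le C$.

We show that $\sup_{t\ge0}r_n\to0$. Otherwise $r_n(t_n)\ge\eta>0$ along a subsequence, and necessarily $t_n\to\infty$. By \eqref{eq:qn} and Lemma \ref{lem:ric}(i), $1+2V_n\ge-o(1)$ on $[t_n/2,\infty)$. So for each fixed $L$ we have $r_n\ge\eta/2$ on $[t_n-L,t_n]$ when $n$ is large. This contradicts the integral bound. Since
\begin{equation}\label{eq:w}
w_n(t)\le e^{-(t-t')}w_n(t')+\int_{t'}^te^{-(t-s)}r_n(s)\,ds,\qquad 0\le t'\le t,
\end{equation}
we also get $\sup_{t\ge0}w_n\to0$.

Suppose now that $E_n(\infty)\ge2\epsilon$ along a subsequence, where $0<\epsilon<\frac12$. Choose $s_n$ with $E_n(s_n)=\epsilon$. Then $s_n\to\infty$, and $q_n\le\frac14-\frac\epsilon2$ on $[s_n,\infty)$ for large $n$. By Lemma \ref{lem:ric}(i), $1+2V_n\ge\epsilon$ there. Together with \eqref{eq:w}, this gives $r_n+w_n\le o(1)e^{-\epsilon(t-s_n)}$ for $t\ge s_n$. Hence
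\[
\epsilon\le E_n(\infty)-E_n(s_n)=\frac12\int_0^{s_n}e^{-4(s_n-s)}w_n^2\,ds+\frac12\int_{s_n}^\infty w_n^2\,ds\to0,
\]
a contradiction.

\emph{Step 2.} By Step 1 and \eqref{eq:qn}, $\sup_{t\ge T}|q_n-\ell^2|$ is as small as we like when $T$ and $n$ are large. Given a small $\epsilon>0$, we show that $|V_n-\ell|\le\epsilon$ on $[T,\infty)$ for a large fixed $T$ and all large $n$. This will finish the proof. At $t=T$ the inequality holds by local convergence.

If $\ell=0$, apply Lemma \ref{lem:ric}(i). If $\ell>0$, then $\dot V_n>0$ at the level $\ell-\epsilon$ and $\dot V_n<0$ at the level $\ell+\epsilon$, so $V_n$ stays between them. If $\ell<0$, then $V_n\ge\ell-\epsilon$ by Lemma \ref{lem:ric}(i). In this case $\lambda_{2,n}=0$ by Theorem \ref{thm1}(ii) and \eqref{eq:pos}, so $V_n(\infty)=-\sqrt{m_{2,n}}\to\ell$. Since $\dot V_n>0$ at the level $\ell+\epsilon$, the function $V_n$ could not return below that level after reaching it. So it never reaches it.
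\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Uniqueness follows from Theorem \ref{thm:uniq}. For existence we may assume $\beta_1>0$, by the symmetry $\Gamma\mapsto-\Gamma$. Let
\[
\mathcal T:=\{(u,\sigma)\in\hM\mid\beta_1>0,\ m_1\ge\tfrac14,\ m_2\ge\tfrac14\}.
\]
By Theorem \ref{thmB}, on $\mathcal T$ we have
\[
U_\theta(-1)=2-2\sqrt{m_1}\le1,\qquad U_\theta(1)=-2+2\sqrt{m_2}\ge-1 .
\]
In particular $\mathcal T\subset\hM^\circ$. We must show that
\[
\Psi:=(m_1,m_2,\kappa,\omega,\beta_1,\sigma):\ \mathcal T\to[\tfrac14,\infty)^2\times\R^2\times(0,\infty)\times\R
\]
is onto. It is injective, and it is continuous by Lemma \ref{lem:cont}. It is proper by Lemma \ref{lem:apriori}(ii), since the inequalities $m_i\ge\frac14$ pass to limits by Lemma \ref{lem:cont}. The part of $\mathcal T$ where $m_1,m_2>\frac14$ is open in $\R^6$ by Lemmas \ref{lem:cont} and \ref{lem:open}. It is nonempty, because $m_1=m_2=1$ for $u=0$. The argument in the proof of Theorem \ref{thm:exist} now shows that $\Psi$ is onto.

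For $\tau_1\ge3$, nonexistence is Theorem \ref{thmB}. Let $1<\tau_1<3$. The function $U_\theta=\frac32(1-x)$ has $F=-\frac38(1-x)^2$, so it gives a no-swirl solution $u^{c,\gamma}$. By \eqref{eq:pos}, this solution has $\lambda_1=0$. Let $\tilde u=u(c,\gamma,\beta)$, with $\beta$ small and $\beta_1\ne0$. Then $\tilde\lambda_1=0$. By Theorem \ref{thm2}, $\tilde m_1>(1-\tau_1/2)^2$ and $\tau_2:=\tilde U_\theta(1)>-1$. A solution $u$ with $U_\theta(-1)=\tau_1$, and with the same $\tau_2,\kappa,\omega,\beta$ as $\tilde u$, would satisfy \eqref{eq:hyp}. It would then equal $\tilde u$, although $m_1<\tilde m_1$. The statement for $\tau_2<-1$ follows by reflection.
\end{proof}

For the corollary we use the following removable singularity theorem.

\begin{known}[\cite{LLY5}]\label{thmC}
Let $u$ be a $C^2$ $(-1)$-homogeneous solution of \eqref{NS} in a punctured neighborhood of $P\in\Sph$. If $|u|=o(|\ln\operatorname{dist}(\cdot,P)|)$ at $P$, then $u$ extends smoothly across $P$.
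\end{known}

\begin{proof}[Proof of Corollary \ref{cor1}]
We first show that $u\in\M$ is smooth at $N$ if and only if
\begin{equation}\label{eq:N}
\Gamma(\infty)=0,\qquad V(\infty)=1,\qquad k=2 .
\end{equation}
If $u$ is smooth at $N$, then $U_\theta$ and $U_\phi$ are smooth in $x$ up to $x=1$ and vanish there. So $F$ and $F'=(1-x^2)U_\theta''+2U_\theta+U_\theta U_\theta'$ vanish at $x=1$, and \eqref{eq:first} gives $k=2$.

Conversely, assume \eqref{eq:N}. Then $\Gamma=O(e^{-3t/2})$ as $t\to\infty$, and \eqref{eq:rep} gives $f=e^{2t}+2+O(e^{-2t})$. Thus $\dot V+(V+1)(V-1)=O(e^{-4t})$. This implies first $V-1=O(e^{-3t/2})$, and then $|V-1|+|\dot V|=O(e^{-2t})$. So the components
\[
u_r=2\dot V\cosh^2t-2,\qquad u_\theta=2(V-\tanh t)\cosh t,\qquad u_\phi=\Gamma\cosh t
\]
are bounded near $N$, and Theorem \ref{thmC} applies.

If \eqref{eq:N} holds and the swirl is nonzero, then $\beta_1\ne0$ and $g(\infty)=-\sigma$. Hence
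\[
\sigma<0,\qquad \omega=-1-\frac1\sigma,\qquad \lambda_2=-\frac1\sigma,\qquad \kappa=2+\tfrac12\beta_2^2 .
\]
Conversely, these relations imply \eqref{eq:N}, by the reflection of \eqref{eq:xi} together with \eqref{eq:lambda} and \eqref{eq:pos}. They leave $\lambda_1\ge0$ free, and they restrict $\beta$ only by $\beta_1\beta_2<0$. The corollary follows from Theorem \ref{thm:exist}.
\end{proof}

\end{document}
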